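\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crlr}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[TANGENTIAL GRAD--RUBIN PROBLEM]{UNIQUE SOLVABILITY FOR THE TANGENTIAL GRAD--RUBIN PROBLEM IN $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain with outer normal $\nu$. A magnetic field $B$ and a pressure $P$ are in \emph{magnetohydrostatic equilibrium} when $\curl B\times B=\nabla P$ and $\dv B=0$. If $B$ is read as a velocity and $-P$ as the Bernoulli function, these are the steady Euler equations. Grad and Rubin \cite{GR} proposed in 1958 to select an equilibrium by giving $B\cdot\nu$ on the whole boundary and further data on the inflow part $\{B\cdot\nu<0\}$. One may give there the pressure and the normal current, which determine the incoming current. One may instead give the tangential component of $B$. Following \cite{AV}, we call this second choice the \emph{Grad--Rubin problem}. The incoming current is then unknown, and it is tied to the data by a nonlocal equation.

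As for oblique derivative problems, there is a \emph{regular} case, where $B$ is nowhere tangent to the boundary, and a \emph{tangential} one. Since the total flux is zero, tangency cannot be avoided when $\partial\Omega$ is connected, for instance in a ball. Inflow and outflow then meet along a curve $\Gamma$, and the formula for the incoming current contains the unbounded factor $1/(B\cdot\nu)$.

Alber \cite{Al} solved the problem with data of the first kind, under weighted conditions which make the incoming current vanish on $\Gamma$. In the Grad--Rubin problem the current is not a datum, so such a condition cannot be imposed. Alonso-Or\'an and Vel\'azquez \cite{AV} solved that problem near a uniform field in a two-dimensional periodic strip. Their result has been carried over to other geometries, also in three dimensions, with an unperturbed field transversal to the boundary (see the account in \cite{SV}). The closest work to ours is that of S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{SV}. They treat an exterior dipole field, which is tangent along the equator, in the class of axially symmetric solutions, and they point to the three-dimensional problem as the next step. To our knowledge, no existence result was known for the tangential Grad--Rubin problem without symmetry.

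Here we solve it near a uniform field in every smooth uniformly convex domain of $\R^3$. The data need no symmetry and no compatibility condition on $\Gamma$, and $\Gamma$ moves with them. The solution is unique among small fields and is H\"older continuous with exponent $1/2$. This exponent is optimal. Large data, and the exterior dipole of \cite{SV}, are not covered.

The method comes from the Poincar\'e problem, as treated by Winzell \cite{W} and Softova \cite{Sf}. There the derivative of the solution along the boundary field satisfies a regular elliptic problem, and the solution is recovered by integrating along the integral curves and applying Gronwall's inequality. In our case the field is $B$ itself. The derivative $B\cdot\nabla B$ is the gradient of the total pressure, which satisfies a regular Neumann problem. Integration along the field lines produces the singular part of $B$, and shows that it is a shear parallel to the boundary. The square of a shear vanishes to leading order, and this keeps the gradient of the total pressure bounded.

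Three further ingredients are borrowed. The iteration by transport of the current goes back to \cite{GR} and \cite{Al}. The use of a Neumann problem for the pressure to generate the incoming vorticity is taken from the time-dependent theory in \cite{AKM}, where inflow and outflow do not meet. The proof of uniqueness uses the classical Weber transformation.

\section{Statement of the problem and main results}

Put $S=\partial\Omega$. Fix $d\in C^\infty(\ol\Omega)$, positive in $\Omega$ and equal near $S$ to the distance from $S$. Extend the normal as $\nu=-\nabla d$ and set $\Pi=I-\nu\otimes\nu$. We consider the problem
\begin{equation}\label{GR}
\begin{cases}
\curl B\times B=\nabla P,\quad \dv B=0 & \text{in } \Omega,\\
B\cdot\nu=f & \text{on } S,\\
\Pi B=g & \text{on } S_-,
\end{cases}
\end{equation}
where $S_\pm=\{x\in S:\pm f>0\}$. The set of tangency is $\Gamma=\{x\in S:f=0\}$. Our hypotheses are as follows.
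\begin{enumerate}
\item[$(i)$] $\Omega$ is \emph{uniformly convex}: $S$ is of class $C^\infty$ and its second fundamental form $\II$ is positive definite.
\item[$(ii)$] The data are \emph{close to those of a constant unit vector} $e$: $f\in C^4(S)$, $\int_Sf=0$, $g$ is a $C^4$ tangent field on $S$, and
$$\delta:=\|f-e\cdot\nu\|_{C^4(S)}+\|g-\Pi e\|_{C^4(S)}$$
is small.
\end{enumerate}
The constants $C,c>0$ depend only on $\Omega$ and $e$. We write $(\nabla w)_{ik}=\partial_kw_i$, and $\nabla_S,\dv_S,\Delta_S$ denote the surface operators. On $S$ we have
\begin{equation}\label{emerg}
e\cdot\nabla(e\cdot\nu)=\Pi e\cdot\nabla_S(e\cdot\nu)=\II(\Pi e,\Pi e)\geq c|\Pi e|^2 .
\end{equation}
Hence, for small $\delta$, $\Gamma$ is a closed curve on which $\nabla_Sf\neq0$, and $S_-$ is a disc.

Let $U$ be the gradient of a harmonic function with $U\cdot\nu=f$ on $S$. Then $\|U-e\|_{C^3(\ol\Omega)}\leq C\delta$. Extend $f$ to $\ol\Omega$ as $U\cdot\nu$ and define
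$$\rho=(d+f^2)^{1/2}.$$
This weight vanishes exactly on $\Gamma$, and $c\rho^2\leq\operatorname{dist}(\cdot,\Gamma)\leq C\rho$. On $S$ it equals $|f|$. Note that $\rho^{-1}\in L^2(\Omega)$. Since $\rho\geq d^{1/2}$, a bound $|\nabla w|\leq1/\rho$ implies $[w]_{C^{1/2}(\ol\Omega)}\leq C$.

Fix $c_0$ so small that $\rho$ changes by at most a factor $2$ on $\ol\Omega\cap B(x,2c_0\rho^2(x))$. Call $Q_x=\ol\Omega\cap B(x,c_0\rho^2(x))$ the \emph{cell} of $x$. The quantity
$$\sup_{x\in\ol\Omega\sm\Gamma}\rho^m(x)\big(|w(x)|+\rho^{2\theta}(x)[w]_{C^\theta(Q_x)}\big)$$
is denoted by $|w|_m$ when $\theta=1/8$, and by $|w|^*_m$ when $\theta=1/4$. We use the same symbols for functions on $S$ or $S_-$. Clearly $|w|_m\leq C|w|_m^*$ and $|w_1w_2|_{m_1+m_2}\leq C|w_1|_{m_1}|w_2|_{m_2}$.

Let $X$ be the space of fields $v\in C(\ol\Omega)\cap C^1(\ol\Omega\sm\Gamma)$ with $\dv v=0$ in $\Omega$, $v\cdot\nu=0$ on $S$, and finite norm
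$$\|v\|_X=\sup|v|+|\nabla v|_1^*+|(\nabla v)\Pi|_{1/2}.$$
Thus tangential derivatives are less singular than the normal one. By a \emph{solution} of \eqref{GR} we mean a pair $B\in C(\ol\Omega)\cap C^1(\ol\Omega\sm\Gamma)$, $P\in C^1(\ol\Omega\sm\Gamma)$ which satisfies it pointwise.

\begin{thm}[A priori estimate]\label{th1}
There exist $\varepsilon_0,\delta_0>0$ with the following property. Let $(i)$ and $(ii)$ hold with $\delta\leq\delta_0$. Let $B$ and $B'$ solve \eqref{GR} with data $(f,g)$ and $(f,g')$, and suppose that both satisfy
\begin{equation}\label{small}
|B-e|+\rho|\nabla B|\leq\varepsilon_0 .
\end{equation}
Then
$$\int_\Omega\frac{|B-B'|^2}{\rho}\,dx\leq C\|g-g'\|^2_{C^1(S_-)} .$$
\end{thm}

\begin{thm}[Unique solvability]\label{th2}
Let $(i)$ and $(ii)$ hold with $\delta$ small enough. Then \eqref{GR} has exactly one solution satisfying \eqref{small}, up to an additive constant in $P$. Moreover,
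$$\|B-U\|_X\leq C\delta .$$
In particular, $B,P\in C^{1/2}(\ol\Omega)$ and $B\in C^{1,1/4}_{\rm loc}(\ol\Omega\sm\Gamma)$.
\end{thm}

The singularity on $\Gamma$ does occur. The method also removes the vanishing condition of \cite{Al} for fields close to $e$.

\begin{crlr}\label{cor}
\emph{a)} In the unit ball there are real analytic data, with $\delta$ arbitrarily small, for which the solution in Theorem~\ref{th2} belongs to no $C^s(\ol\Omega)$ with $s>1/2$.

\emph{b)} Let $(i)$ hold, let $f$ be as in $(ii)$, and let $P_0\in C^3(S)$ and $j\in C^2(S)$ be small. Then there is an equilibrium with $B-U\in X$ such that $P=P_0$ and $\nu\cdot\curl B=j$ on $S_-$.
\end{crlr}

\section{Auxiliary results}

From now on $\delta$ and $\varepsilon$ are small. We begin with the geometry of the field lines.

\begin{prp}\label{geom}
Let $u=U+v\in C^1(\ol\Omega\sm\Gamma)$, with $v\cdot\nu=0$ on $S$ and $|v|+\rho|\nabla v|\leq\varepsilon$. The integral curve of $u$ through $x\in\ol\Omega\sm\Gamma$ runs from a point $a(x)\in S_-$ to a point of $S_+$ in time at most $C\rho(x)$. Along it, $\rho$ is comparable to $\rho(x)$.

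Let $\tau(x)$ be the time from $a(x)$ to $x$. Then $a$ and $\tau$ are of class $C^1$. If $h=|x-x'|\leq c_1\rho^2(x)$, with $c_1$ small, the backward curves from $x$ and $x'$ stay within distance $Ch$ as long as both are defined, and
\begin{equation}\label{entry}
|a(x)-a(x')|+|\tau(x)-\tau(x')|\leq Ch/\rho(x).
\end{equation}
\end{prp}

\begin{proof}
The function $v\cdot\nu$ vanishes on $S$, and its gradient is at most $C\varepsilon d^{-1/2}$. So along an integral curve
\begin{equation}\label{ode}
\dot d=-f+O(\varepsilon d^{1/2}),\qquad \dot f=k:=u\cdot\nabla f .
\end{equation}
In particular $|\dot\rho|\leq C$. The function $k$ is bounded in $C^{1/2}$, and $k\geq c$ near $\Gamma$ by \eqref{emerg}.

Fix a large $M$ and suppose that $\rho_1=\rho(x)$ is small. The function $z=d+f^2/(2k(x))$ is comparable to $\rho^2$. For $|t|\leq M\rho_1$, while the curve is in $\ol\Omega$, \eqref{ode} gives $|\dot z|\leq C_M(\varepsilon+\rho_1^{1/2})\rho_1$. Hence $z$ stays between $z(x)/2$ and $2z(x)$, and $\rho$ is comparable to $\rho_1$ with constants independent of $M$. Now $\dot f\geq c$ while $|f|\leq C\rho_1$. If $M$ is large, the curve therefore leaves $\ol\Omega$ in both directions within this time. It does so away from $\Gamma$, hence transversally, through $S_+$ forwards and through $S_-$ backwards.

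It follows that a curve through a point where $\rho$ is not small stays away from $\Gamma$. Its travel time is bounded because $u\cdot e\geq1/2$. Transversality shows that $a$ and $\tau$ are $C^1$.

The two backward curves stay close by Gronwall's inequality, since $|\nabla u|\leq C/\rho$ and the time is at most $C\rho$. When one of them reaches $S_-$, the other is at a point where $d\leq Ch$ and $f\leq-c\rho$. By \eqref{ode}, it reaches $S_-$ after a further time at most $Ch/\rho$. This proves \eqref{entry}.
\end{proof}

We call $u$ \emph{admissible} if $\|u-U\|_X\leq\varepsilon$. An equation for $u\cdot\nabla w$ is understood as an ordinary differential equation along each curve.

\begin{lem}\label{trans}
Let $u$ be admissible, $m\in\{1/2,1\}$ and $|A|_1\leq C$. If
$$u\cdot\nabla w=Aw+F\ \text{ in }\Omega,\qquad w=\phi\,|f|^{-m}\ \text{ on }S_-,$$
then $|w|_m\leq C\big(\|\phi\|_{C^{1/4}(S_-)}+|F|_{m+1}\big)$. The same holds with all the weighted norms starred.
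\end{lem}

\begin{proof}
Normalize the bracket to be $1$. The integral of $|A|$ along a curve is bounded, so Gronwall's inequality gives $|w|\leq C\rho^{-m}$. It remains to compare two points at distance $h\leq c_1\rho^2$.

By \eqref{entry}, the initial values differ by at most
$$C\rho^{-m}\big((h/\rho)^{1/4}+h/\rho^2\big).$$
The extra time spent by one of the curves contributes at most $C(h/\rho)\rho^{-m-1}$. During the common time, which is at most $C\rho$, the values of $A$ differ by at most $C\rho^{-1}(h/\rho^2)^\theta$, and those of $F$ by at most $C\rho^{-m-1}(h/\rho^2)^\theta$. A second use of Gronwall's inequality gives $|w(x)-w(x')|\leq C\rho^{-m}(h/\rho^2)^\theta$.
\end{proof}

We use the following result of Solonnikov \cite{So}. Let $G$ be the Neumann function of $-\Delta$ or of $-\Delta+\Lambda^2$, or the Green matrix of $-\Delta$ under the conditions $v\cdot\nu=0$, $\curl v\times\nu=0$. Then, on $\ol\Omega\times\ol\Omega$,
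\begin{equation}\label{green}
|\nabla_x^k\nabla_y^lG(x,y)|\leq C_{kl}|x-y|^{-1-k-l}.
\end{equation}
The number $\Lambda\geq1$ will be fixed in Lemma~\ref{rec}, depending only on $\Omega$ and $e$.

For functions $H$ on $S_-$, taken modulo constants, define Banach spaces $Y^*\subset Y$ by
\begin{align*}
\|H\|_Y&=\|\nabla_SH\|_{C^{1/4}(S_-)}+|\nabla_S^2H|_{3/2},\\
\|H\|_{Y^*}&=\|\nabla_SH\|_{C^{1/2}(S_-)}+|\nabla_S^2H|^*_1 .
\end{align*}
For every $\sigma>0$,
\begin{equation}\label{interp}
\|H\|_Y\leq\sigma\|H\|_{Y^*}+C_\sigma\operatorname{osc}_{S_-}H .
\end{equation}
Indeed, on the cells close to $\Gamma$ the weights provide a small factor $\rho^{1/2}$, and the other terms obey the usual interpolation inequalities. In particular the inclusion $Y^*\subset Y$ is compact.

\begin{lem}\label{ell}
The following estimates hold. In \emph{a)} and \emph{b)} all the weighted norms may be starred.

\emph{a)} If $v\in H^1(\Omega)$, $v\cdot\nu=0$ on $S$ and $m\in\{1/2,1\}$, then
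$$\|v\|_{C^{1-m/2}}+|\nabla v|_m\leq C\big(|\dv v|_m+|\curl v|_m\big).$$

\emph{b)} If $-\Delta p+\Lambda^2p=F$, $\partial_\nu p=M$ and $m\in\{1,3/2\}$, then
$$\|p\|_{C^{1,1-m/2}}+|\nabla^2p|_m\leq C\big(|F|_m+\|M\|_{C^{1-m/2}(S)}+|\nabla_SM|_m\big).$$

\emph{c)} If in \emph{b)} we have $F=0$, $M=0$ on $S_-$ and only $|M|\leq|f|^{1/2}$ on $S_+$, then $\|p|_{S_-}\|_{Y^*}\leq C$.

\emph{d)} A function $W_0$ on $S_-$ has an extension $W$ to $\ol\Omega$ with
$$\|W\|_{C^{1/4}}+|\nabla W|_{3/2}\leq C\big(\|W_0\|_{C^{1/4}(S_-)}+|\nabla_SW_0|_{3/2}\big).$$
\end{lem}

\begin{proof}
In a), $v$ is the integral of $(\dv v,\curl v)$ against first derivatives in $y$ of the Green matrix. In b), the part of $\nabla p$ due to $F$ is the integral of $F$ against $\nabla_xG$. The densities are bounded by a multiple of $d^{-m/2}$, whose integral over any ball of radius $s$ is at most $Cs^{3-m/2}$. With \eqref{green}, this gives the bounds in $C^{1-m/2}$. The part of $p$ due to $M$ obeys the usual $C^{1,1-m/2}$ estimate.

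So $v$, or $\nabla p$, oscillates by at most a multiple of $\rho^{2-m}$ on a cell. Subtract from $v$ its value at the centre, or from $p$ its Taylor polynomial of degree one. The local Schauder estimates \cite{ADN} at the scale $\rho^2$ then give the weighted bounds.

In c), for $x\in S_-$ and $y\in S_+$ we have $|x-y|\geq c(|f(x)|+f(y))$. Hence
$$|\nabla^kp(x)|\leq C\int_{S\cap\{|x-y|\geq c|f(x)|\}}|x-y|^{-1/2-k}\,dS_y .$$
This is bounded for $k=1$, and is at most $C|f(x)|^{3/2-k}$ for $k=2,3$. These bounds imply c).

In d), reflect $W_0$ evenly across $\Gamma$ in the coordinate $f$, cut it off, and extend it harmonically into $\Omega$. The extension is bounded in $C^{1/4}$, and local Schauder estimates on cells bound its gradient.
\end{proof}

A matrix field $J$ will be called a \emph{shear} of size $K$ if
$$|J|_1+|J\Pi|_{1/2}+|\nu^TJ|_{1/2}\leq CK .$$
If $v\in X$, then $\nabla v$ is a shear of size $\|v\|_X$, because $\nu^T(\nabla v)\nu=-\tr((\nabla v)\Pi)$. Inserting $I=\Pi+\nu\otimes\nu$, we see that shears of sizes $K$ and $K'$ satisfy
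\begin{equation}\label{null}
|JJ'|_{3/2}\leq CKK',\qquad |\tr J|_{1/2}\leq CK .
\end{equation}

Finally, let $u=U+v$ with $v\in X$. Then $\dv(u\cdot\nabla u)=\tr(\nabla u)^2$. Splitting $u=\Pi u+f\nu$ on $S$ and using $\dv u=0$, we find
$$-\nu\cdot(u\cdot\nabla u)=\mathcal B(u):=\II(\Pi u,\Pi u)-\Pi u\cdot\nabla_Sf+f\dv_S\Pi u+f^2\tr\II .$$
Consequently, for $\zeta\in C^1(\ol\Omega)$,
\begin{equation}\label{press}
-\int_\Omega(u\cdot\nabla u)\cdot\nabla\zeta=\int_\Omega\zeta\tr(\nabla u)^2+\int_S\zeta\,\mathcal B(u).
\end{equation}
If $\zeta$ vanishes near $\Gamma$, this follows by approximating $u$ in $C^1$. In general we cut off at distance $s$ from $\Gamma$. The term with the gradient of the cutoff is $O(s^{1/2})$, and $\tr(\nabla u)^2$ is integrable by \eqref{null}.

\section{Cauchy problem}

In this section the Bernoulli function $H$ and the normal current $j$ are given on $S_-$. We carry them along an admissible field $u$ and write $\hat H=H\circ a$. By \eqref{entry}, $|\nabla\hat H|\leq C\|H\|_Y/\rho$.

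\begin{prp}\label{cauchy}
For admissible $u$ there is a linear operator $\V_u:Y\times C^2(S)\to X$ such that $v=\V_u(H,j)$ satisfies
\begin{gather*}
u\times\curl v=\nabla\hat H\ \text{ in }\Omega,\qquad \nu\cdot\curl v=j\ \text{ on }S_-,\\
\|v\|_X\leq C\big(\|H\|_Y+\|j\|_{C^2}\big).
\end{gather*}
\end{prp}

\begin{proof}
Normalize $\|H\|_Y+\|j\|_{C^2}=1$. Define the vector field $\omega$ by
\begin{equation}\label{form}
\iota_\omega\,dx=a^*(j\,dS)-d\tau\wedge d\hat H .
\end{equation}
The form on the right is continuous, closed in the sense of distributions, and invariant under the flow of $u$. The flow preserves volume. Hence $\dv\omega=0$ and $u\cdot\nabla\omega=(\nabla u)\omega$. Contracting \eqref{form} with $u$ gives $u\times\omega=\nabla\hat H$, and restricting it to $S_-$ gives $\nu\cdot\omega=j$. Therefore
\begin{equation}\label{inflow}
f\omega=ju-\nu\times\nabla_SH\quad\text{on }S_- .
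\end{equation}
Lemma~\ref{trans} yields $|\omega|_1^*\leq C$, so $\omega\in L^2(\Omega)$. Since $\Omega$ is convex, there is a unique $v\in H^1(\Omega)$ with $\curl v=\omega$, $\dv v=0$ and $v\cdot\nu=0$ on $S$ (see \cite[Ch.~I, \S3]{GiR}). Put $\V_u(H,j)=v$. By Lemma~\ref{ell}\,a), $\sup|v|+|\nabla v|_1^*\leq C$.

To estimate the tangential derivatives, we construct the singular part of $v$ by integration along the curves. Extend the tangent field
$$W_0=-\nabla_SH-j\,\nu\times u$$
by Lemma~\ref{ell}\,d), so that $\|W\|_{C^{1/4}}+|\nabla W|_{3/2}\leq C$. Let $\mu$ solve
$$u\cdot\nabla\mu=W\ \text{ in }\Omega,\qquad\mu=0\ \text{ on }S_- .$$
Then $\mu$ is bounded, and $J=\nabla\mu$ satisfies
\begin{equation}\label{J}
u\cdot\nabla J=-J\nabla u+\nabla W,\qquad J=W_0\otimes\nu/f\ \text{ on }S_- .
\end{equation}
Lemma~\ref{trans} gives $|J|_1\leq C$. Both $J\Pi$ and $\nu^TJ$ vanish on $S_-$, and
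\begin{align*}
u\cdot\nabla(J\Pi)&=-J(\nabla u)\Pi+J(u\cdot\nabla\Pi)+(\nabla W)\Pi,\\
u\cdot\nabla(\nu^TJ)&=-(\nu^TJ)\nabla u+(u\cdot\nabla\nu)^TJ+\nu^T\nabla W .
\end{align*}
The term $-(\nu^TJ)\nabla u$ is linear in the unknown. All other terms on the right are bounded in $|\cdot|_{3/2}$. So Lemma~\ref{trans} with $m=1/2$ shows that $J$ is a shear of size $1$.

Next consider $\xi=\omega-\curl\mu$. On $S_-$ we have $\curl\mu=\nu\times W_0/f$, and \eqref{inflow} gives $\xi=j\nu$ there. In $\Omega$,
$$u\cdot\nabla\xi=(\nabla u)\xi+(\nabla u)\curl\mu-u\cdot\nabla\curl\mu .$$
The last term is bounded in $|\cdot|_{3/2}$ by \eqref{J} and \eqref{null}. So is
$$(\nabla u)\curl\mu=(\nabla u)\Pi\curl\mu+(\nu\cdot\curl\mu)(\nabla u)\nu,$$
because $\nu\cdot\curl\mu$ involves only $J\Pi$. Lemma~\ref{trans} gives $|\xi|_{1/2}\leq C$.

Finally, $\Pi\mu\in H^1(\Omega)$ is tangent to $S$, and $|\nabla(\Pi\mu)-J|_{1/2}\leq C$ by the bound on $\nu^TJ$. Thus the divergence and the curl of $v-\Pi\mu$ are bounded in $|\cdot|_{1/2}$. Lemma~\ref{ell}\,a) gives $|\nabla(v-\Pi\mu)|_{1/2}\leq C$. Together with the bound on $J\Pi$, this proves $|(\nabla v)\Pi|_{1/2}\leq C$.
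\end{proof}

\section{A priori estimates}

The next lemma will be used to recover the tangential boundary condition. Its equation for $\chi$ has the principal symbol $iV\cdot\xi+|f||\xi|$ of a Poincar\'e problem.

\begin{lem}\label{rec}
There exist $\lambda,\Lambda\geq1$ and $\varepsilon_1>0$ with the following property. Let $\delta\leq\varepsilon_1$, and let $V$ be a tangent field on $S_-$ with
$$|V-\Pi e|+|f|^{1/2}|\nabla_S(V-\Pi e)|\leq\varepsilon_1 .$$
Let $\chi\in C^2(S_-)$ with $|f|^{1/2}\nabla_S^2\chi$ bounded, and let $\pi\in H^1(\Omega)$ satisfy
\begin{equation}\label{pi}
\begin{cases}
-\Delta\pi+\Lambda^2\pi=0 & \text{in }\Omega,\\
\partial_\nu\pi=\mathbf 1_{S_-}f\Delta_S\chi & \text{on }S,\\
\pi+V\cdot\nabla_S\chi+\lambda\chi=\mathrm{const} & \text{on }S_- .
\end{cases}
\end{equation}
Then $\chi$ is constant.
\end{lem}

\begin{proof}
Adding a constant to $\chi$, we may take the right side of the last equation to be zero. Multiply that equation by
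$$\dv_S(f\nabla_S\chi)=f\Delta_S\chi+\nabla_Sf\cdot\nabla_S\chi$$
and integrate over $S_-$. There are no boundary terms, because $f=0$ on $\Gamma$ and $\nabla_S\chi$ is bounded. We have
\begin{align*}
\int_{S_-}\pi f\Delta_S\chi&=\int_\Omega\big(|\nabla\pi|^2+\Lambda^2\pi^2\big)\geq c\Lambda\int_S\pi^2,\\
\int_{S_-}\chi\dv_S(f\nabla_S\chi)&=\int_{S_-}|f||\nabla_S\chi|^2,\\
\int_{S_-}(V\cdot\nabla_S\chi)\dv_S(f\nabla_S\chi)&\geq\int_{S_-}\big(\tfrac12V\cdot\nabla_Sf-C|f||\nabla_SV|\big)|\nabla_S\chi|^2 .
\end{align*}
By \eqref{emerg}, $V\cdot\nabla_Sf\geq c-C|f|$ if $\varepsilon_1$ is small. Also $|f||\nabla_SV|\leq C|f|^{1/2}$. For large $\lambda$ we therefore obtain
$$c\Lambda\int_S\pi^2+c\int_{S_-}|\nabla_S\chi|^2\leq C\int_{S_-}|\pi||\nabla_S\chi| ,$$
with constants independent of $\Lambda$. For large $\Lambda$ this forces $\nabla_S\chi=0$.
\end{proof}

Fix these $\lambda$ and $\Lambda$. For admissible $u$, $H\in Y$ and $v\in X$, let $p=p[H,v]$ solve
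\begin{equation}\label{p}
\begin{cases}
-\Delta p+\Lambda^2p=\Lambda^2(\hat H-U\cdot v) & \text{in }\Omega,\\
\partial_\nu p=Lv+\mathbf 1_{S_+}f\dv_Sv & \text{on }S,
\end{cases}
\end{equation}
where $Lv=2\II(\Pi U,v)-v\cdot\nabla_Sf$. Adding a constant to $H$ adds the same constant to $p$. Since $|f\dv_Sv|\leq C|f|^{1/2}\|v\|_X$, Lemma~\ref{ell}\,c) applies to the last term in \eqref{p}. The starred form of Lemma~\ref{ell}\,b), with $m=1$, applies to the other terms. Hence
\begin{equation}\label{pest}
\big\|p[H,v]|_{S_-}\big\|_{Y^*}\leq C\big(\|H\|_Y+\|v\|_X\big).
\end{equation}

If $v=\V_u(H,0)$, the surface curl of $v$ vanishes on the disc $S_-$. So $v=\nabla_S\chi[H]$ there, with $\|\chi[H]\|_{Y^*}\leq C\|v\|_X$. Define
$$K_uH=p[H,\V_u(H,0)]\big|_{S_-}-\lambda\chi[H].$$
By Proposition~\ref{cauchy} and \eqref{pest}, $K_u:Y\to Y^*$ is bounded uniformly in $u$ and $f$. In particular it is compact on $Y$.

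\begin{prp}\label{inv}
If $\varepsilon$ and $\delta$ are small, then $I-K_u$ is invertible on $Y$ for every admissible $u$, and $\|(I-K_u)^{-1}\|\leq C$.
\end{prp}

\begin{proof}
By the Fredholm alternative, it is enough to prove $\|H\|_Y\leq C\|H-K_uH\|_Y$. If this fails, there are data $f_k$ and admissible fields $u_k$, with $\delta_k,\varepsilon_k\to0$, and functions $H_k$ of mean zero such that
$$\|H_k\|_Y=1,\qquad\|H_k-K_{u_k}H_k\|_Y\to0 .$$
Here the spaces are those attached to $f_k$. Let $v_k=\V_{u_k}(H_k,0)$. In the rest of the proof $\Gamma$, $S_\pm$ and $X$ refer to the limit $f=e\cdot\nu$, for which $U=e$.

Along a subsequence, $v_k\to w\in X$ and $\hat H_k\to\hat H$ uniformly. The convergence of $v_k$ also holds in $C^1$ on compact subsets of $\ol\Omega\sm\Gamma$. By dominated convergence, $p[H_k,v_k]$ tends uniformly to the solution $p$ of \eqref{p} with data $\hat H$ and $w$. In the limit $e\times\curl w=\nabla\hat H$, and on $S_-$
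$$w=\nabla_S\chi,\qquad\hat H=p-\lambda\chi+\mathrm{const}.$$

Put $q=\hat H-e\cdot w$, so that $\partial_ew+\nabla q=0$. The part of \eqref{press} for $u=e+sw$ which is linear in $s$ says that
\begin{equation}\label{qlin}
\Delta q=0,\qquad\partial_\nu q=Lw+f\dv_Sw .
\end{equation}
Hence $\pi=q-p$ and $\chi$ satisfy \eqref{pi} with $V=\Pi e$. By Lemma~\ref{rec}, $w=0$ on $S_-$.

Multiplying $\partial_ew+\nabla q=0$ by $w$ and integrating gives $\int_{S_+}f|w|^2=0$. Thus $w=0$ on all of $S$, and $q$ is constant by \eqref{qlin}. Then $\partial_ew=0$, so $w=0$ and $\hat H$ is constant.

It follows that the oscillation of $H_k$, and hence that of $K_{u_k}H_k$, tends to zero. The functions $K_{u_k}H_k$ are bounded in $Y^*$, so \eqref{interp} gives $\|K_{u_k}H_k\|_Y\to0$. This contradicts $\|H_k\|_Y=1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th1}.}
Put $w=B-B'$, $\kappa=\|g-g'\|_{C^1(S_-)}$ and $E=\int_\Omega|w|^2/\rho$. The equations give
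\begin{equation}\label{diff}
B\cdot\nabla w+(\nabla B')w+\nabla q=0,
\end{equation}
where $q=P'-P+(|B'|^2-|B|^2)/2$. By \eqref{small}, $w$ and $q$ belong to $H^1(\Omega)$. Moreover $w\cdot\nu=0$ on $S$ and $w=g-g'$ on $S_-$. Multiplying \eqref{diff} by $w$, we get
\begin{equation}\label{energy}
\int_{S_+}f|w|^2\leq C\kappa^2+2\varepsilon_0E .
\end{equation}

The weight $\rho$ satisfies Muckenhoupt's condition $A_2$ on $\Omega$, uniformly in $f$. Indeed, on a ball of radius $s\leq c_0\rho^2$ it is comparable to a constant. On any other ball $\rho\leq Cs^{1/2}$, and the mean of $\rho^{-1}\leq d^{-1/2}$ is at most $Cs^{-1/2}$. By \eqref{green}, the Helmholtz projection is a Calder\'on--Zygmund operator on $\Omega$. So it is bounded on $L^2(\rho\,dx)$ and on $L^2(\rho^{-1}dx)$, with norms depending only on the $A_2$ constant \cite{CF}.

We first estimate $q$. Since $B\cdot\nabla w-w\cdot\nabla B=\curl(w\times B)$, for smooth $\zeta$ we have
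$$\int_\Omega\nabla q\cdot\nabla\zeta=-\int_\Omega\big((\nabla B+\nabla B')w\big)\cdot\nabla\zeta-\int_{S_-}fw\cdot\nabla\zeta-\int_{S_+}fw\cdot\nabla\zeta .$$
Split $q=q_1+q_2+q_3$ according to the three terms. The weighted bound for the projection gives $\int\rho|\nabla q_1|^2\leq C\varepsilon_0^2E$. The function $q_2$ has the bounded Neumann datum $\mathbf 1_{S_-}\dv_S(fw)$, so $\int|\nabla q_2|^2\leq C\kappa^2$. With the Neumann function $G$ of $-\Delta$,
$$q_3(x)=-\int_{S_+}f(y)w(y)\cdot\nabla_yG(x,y)\,dS_y .$$

Define $\bar q_3$ by inserting in this integral a smooth factor $\eta(|x-y|/f(y))$, where $\eta=0$ on $[0,c/2]$ and $\eta=1$ on $[c,\infty)$. For small $c$ we have $\bar q_3=q_3$ on $S_-$. By \eqref{green},
$$|\nabla\bar q_3(x)|\leq C\int_{S_+}k(x,y)f|w|\,dS_y,\qquad k=(|x-y|+f(y))^{-3}.$$
Let $r=\operatorname{dist}(x,\Gamma)$. Then $r\leq C(|x-y|+f(y))$ and $\rho(x)\leq Cr^{1/2}$. Also
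$$\int_{S_+}kf\,dS_y\leq C\int_S(|x-y|+r)^{-2}dS_y\leq Cr^{-1/4}.$$
By the Cauchy--Schwarz inequality,
$$\rho|\nabla\bar q_3|^2(x)\leq Cr^{1/4}\int_{S_+}kf|w|^2dS_y\leq C\int_{S_+}|x-y|^{-11/4}f|w|^2dS_y .$$
Integrate in $x$ and use \eqref{energy}. The function $\bar q=q-q_3+\bar q_3$ is then of class $C^1$ in $\Omega\cup S_-$, equals $q$ on $S_-$, and satisfies
\begin{equation}\label{qbar}
\int_\Omega\rho|\nabla\bar q|^2\leq C(\kappa^2+\varepsilon_0E).
\end{equation}

Now we integrate along the curves of $B$, to which Proposition~\ref{geom} applies. Put $\mathcal Lw=B\cdot\nabla w+(\nabla B)^Tw$. Then \eqref{diff} reads
$$\mathcal Lw=-\nabla q+Aw,\qquad|A|\leq C\varepsilon_0/\rho .$$
Let $m$ and $\varphi$ solve
$$\mathcal Lm=-\nabla\bar q+Aw,\qquad B\cdot\nabla\varphi=\bar q-q,$$
with $m=w$ and $\varphi=0$ on $S_-$. Since $\bar q=q$ on $S_-$, the full gradient $\nabla\varphi$ vanishes there. Both $w-m$ and $\nabla\varphi$ thus have zero initial values, and $\mathcal L$ maps both to $\nabla(\bar q-q)$. Hence $w=m+\nabla\varphi$.

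By Gronwall's inequality, at each point of a curve
$$|m|^2\leq C\kappa^2+C\rho\int\big(|\nabla\bar q|^2+\varepsilon_0^2|w|^2\rho^{-2}\big)\,dt,$$
where the integral is taken over that curve. The flow preserves volume, the travel time is at most $C\rho$, and $\rho$ is comparable to a constant on each curve. Therefore
$$\int_\Omega\frac{|m|^2}\rho\leq C\Big(\kappa^2+\int_\Omega\rho|\nabla\bar q|^2+\varepsilon_0^2E\Big).$$
Since $w$ is the Helmholtz projection of $m$, this and \eqref{qbar} give $E\leq C(\kappa^2+\varepsilon_0E)$. For small $\varepsilon_0$ the theorem follows. \hfill$\Box$

\section{Unique solvability}

\noindent{\bf Proof of Theorem~\ref{th2}.}
\emph{Uniqueness} follows from Theorem~\ref{th1}. To prove \emph{existence}, put $\gamma=g-\Pi U$ and let $j$ be the surface curl of $\gamma$. Then $\|\gamma\|_{C^3}+\|j\|_{C^2}\leq C\delta$. We look for $B=U+v$ with $v=\gamma$ on $S_-$. The set
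$$\mathcal D=\{v\in X:\|v\|_X\leq\varepsilon\}$$
is convex and compact in $C(\ol\Omega)$. We define a map $T$ on it.

Given $v\in\mathcal D$, put $u=U+v$ and let $p_1$ solve
\begin{equation}\label{p1}
\begin{cases}
-\Delta p_1+\Lambda^2p_1=2\tr(\nabla U\nabla v)+\tr(\nabla v)^2-\Lambda^2|v|^2/2 & \text{in }\Omega,\\
\partial_\nu p_1=\II(v,v)+\mathbf 1_{S_-}f\dv_S\gamma & \text{on }S .
\end{cases}
\end{equation}
By \eqref{null}, $|\tr(\nabla v)^2|_{3/2}\leq C\varepsilon^2$. The last Neumann term is Lipschitz on $S$, and of class $C^2$ on each side of $\Gamma$. Lemma~\ref{ell}\,b) with $m=3/2$ gives
$$\|p_1|_{S_-}\|_Y\leq C(\delta+\varepsilon^2).$$

For $H\in Y$ let $\tilde v=\V_u(H,j)$. The surface curl of $\tilde v-\gamma$ vanishes on $S_-$, so $\tilde v-\gamma=\nabla_S\chi$ there. We determine $H$ from the equation
\begin{equation}\label{H}
H=p[H,\tilde v]+p_1+U\cdot\gamma+\tfrac12|\gamma|^2-\lambda\chi\quad\text{on }S_-,
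\end{equation}
taken modulo constants. Split $\tilde v=\V_u(H,0)+\V_u(0,j)$. Then \eqref{H} becomes $(I-K_u)H=R$, where $R$ does not depend on $H$. By Proposition~\ref{cauchy}, \eqref{pest} and the bound on $p_1$, we have $\|R\|_Y\leq C(\delta+\varepsilon^2)$. So Proposition~\ref{inv} gives a unique solution $H$. Set $Tv=\tilde v$. Then
$$\|Tv\|_X\leq C_1(\delta+\varepsilon^2).$$
With $\varepsilon=2C_1\delta$ and $\delta$ small, $T$ maps $\mathcal D$ into itself.

The map $T$ is continuous. Indeed, let $v_k\to v$ uniformly in $\mathcal D$, and let $u_k$, $H_k$ correspond to $v_k$. Then $v_k\to v$ in $C^1$ on compact subsets of $\ol\Omega\sm\Gamma$, and the entry points and entry times converge in the same sense. Along a subsequence, $H_k$ tends to some $H\in Y$ in $C^1(\ol{S_-})$. The currents \eqref{form} converge pointwise and are dominated by $C/\rho$. Hence $Tv_k\to\V_u(H,j)$ in $H^1(\Omega)$. By the bound in $X$, they also converge uniformly, and in $C^1$ away from $\Gamma$. Dominated convergence lets us pass to the limit in \eqref{p}, \eqref{p1} and \eqref{H}. Since \eqref{H} has only one solution, $Tv_k\to Tv$.

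By Schauder's theorem, $T$ has a fixed point $v$. For it, $u\times\curl u=\nabla\hat H$. Thus $B=u$ and $P=-\hat H$ satisfy the equations and the normal condition in \eqref{GR}.

It remains to verify the tangential condition. The function
$$q=\hat H-U\cdot v-\tfrac12|v|^2$$
satisfies $\nabla q=U\cdot\nabla U-u\cdot\nabla u$. Subtracting \eqref{press} for $U$ from \eqref{press} for $u$, we find that in the weak sense
$$-\Delta q=2\tr(\nabla U\nabla v)+\tr(\nabla v)^2,\qquad\partial_\nu q=Lv+\II(v,v)+f\dv_Sv .$$
Compare this with \eqref{p} and \eqref{p1}. The function $\pi=q-p[H,v]-p_1$ satisfies
$$-\Delta\pi+\Lambda^2\pi=0,\qquad\partial_\nu\pi=\mathbf 1_{S_-}f\dv_S(v-\gamma)=\mathbf 1_{S_-}f\Delta_S\chi .$$
On $S_-$, equation \eqref{H} gives
$$\pi=-U\cdot(v-\gamma)-\tfrac12\big(|v|^2-|\gamma|^2\big)-\lambda\chi+\mathrm{const}.$$
This is the last line of \eqref{pi} with $V=\Pi U+(v+\gamma)/2$. Since $\|v\|_X\leq2C_1\delta$, both $V$ and $\chi$ satisfy the hypotheses of Lemma~\ref{rec}. Hence $\chi$ is constant, $v=\gamma$ on $S_-$, and $\Pi B=g$ there.

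Finally, the bound on $\|v\|_X$ implies \eqref{small} for small $\delta$, as well as the stated regularity. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
a) In the unit ball let
$$B=e+\sigma\big(1-|e\times x|^2\big)^{1/2}\,e\times x,$$
with $\sigma\neq0$ small. This field is divergence free. Also $B\cdot\nabla B=-\sigma^2(1-|x'|^2)x'$, where $x'=x-(e\cdot x)e$, and this is a gradient. So $B$ is an equilibrium.

On the sphere $B\cdot\nu=e\cdot x$, and on $S_-$ we have $\Pi B=\Pi e-\sigma(e\cdot x)\,e\times x$. These data are real analytic. The function $1-|e\times x|^2=1-|x|^2+(e\cdot x)^2$ is comparable to $\rho^2$. Hence $B$ satisfies \eqref{small}, and it is the solution of Theorem~\ref{th2}. Along a radius ending on $\Gamma$, $|B-e|$ is comparable to $|\sigma|d^{1/2}$ near $\Gamma$. So the exponent $1/2$ cannot be improved.

b) By Proposition~\ref{cauchy}, the map $v\mapsto\V_{U+v}(-P_0,j)$ sends $\mathcal D$ into itself when $P_0$ and $j$ are small. It is continuous by the argument given for $T$. A fixed point yields the required equilibrium, with $P=P_0\circ a$. \hfill$\Box$

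\end{document}
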